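\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{rmk}[thm]{Remark}

\newcommand\Dslash{{D\mkern-11.5mu/\,}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\newcommand\Rm{\mathrm{Rm}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\eps{\varepsilon}
\def\bA{\mathbb{A}}
\def\A{\mathcal{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}

\begin{document}
\title{The Einstein--Yang--Mills spectral action from two products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boeijink and van Suijlekom that the spectral action of a bundle of matrix algebras over a spin four-manifold is the Yang--Mills action on a principal $PSU(N)$-bundle, minimally coupled to gravity. Gilkey's formulas for the heat coefficients are not used, and neither are the Lichnerowicz formula and traces of gamma matrices. Locality and Schur's lemma determine the action up to six constants. The spectrum of $S^3\times S^1$ shows that one of them is zero, and the spectrum of $S^2\times S^2$ with a monopole gives the other five.
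\end{abstract}

\maketitle

\section{Introduction}
In noncommutative geometry the Yang--Mills action need not be postulated. Chamseddine and Connes \cite{CC97} found it, together with the Einstein--Hilbert action, in the eigenvalue asymptotics of a Dirac operator. Their gauge fields live on a trivial bundle, a restriction that was removed by Boeijink and van Suijlekom \cite{BvS}. These authors attached a spectral triple to a bundle of matrix algebras with a connection. They showed that its inner fluctuations are connections on a principal $PSU(N)$-bundle, and that its spectral action is the Yang--Mills action minimally coupled to gravity. Our aim is a simpler proof of this result, which is Theorem \ref{thm:main} below.

The proof in \cite{BvS} follows \cite{CC97}, as do the later accounts \cite{DS12,BD14,Sui15}. One squares the Dirac operator by the Lichnerowicz formula, substitutes the result in Gilkey's formula for the coefficient $a_4$ of a general operator of Laplace type \cite[Theorem 4.8.16]{Gilkey}, takes traces of gamma matrices, and regroups the curvature terms. Most of the work lies in Gilkey's formula, whose eight constants require a substantial computation of their own. We need none of these steps. From the theory of the heat equation we take only that the coefficients exist and are local, a statement which contains no numerical constants. Schur's lemma then leaves six unknowns in the whole action, and we read them off from two explicit spectra.

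Fixing universal constants by examples is an old method. It appears in \cite{MS67,ABP}, it is one of the tools with which Gilkey's formula is proved, and it is familiar in physics (\textit{cf}. \cite{Vas03}). The spectra that we need are classical as well \cite{Hit74,Dol03}. Closest to our computation is \cite{CC10}, where Chamseddine and Connes evaluate the spectral action of $S^3\times S^1$ by Poisson summation and check the outcome against Gilkey's formula. What we add is the observation that this example, with one more, can replace the formula altogether.

Section \ref{sect:prelim} fixes conventions and states the locality theorem. In Section \ref{sect:bundles} we construct the spectral triple. In Section \ref{sect:ym} we identify the principal bundle and the inner fluctuations, and then compute the spectral action. The constructions that precede this computation are those of \cite{BvS}; we prove them again, briefly, so that no result of that paper is assumed.

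\section{Preliminaries}
\label{sect:prelim}
\subsection{Spectral triples and the spectral action}
A \emph{spectral triple} $(\A,\H,D)$ consists of a $*$-algebra $\A$ acting faithfully on a Hilbert space $\H$, and a self-adjoint operator $D$ with compact resolvent and bounded commutators $[D,a]$, $a\in\A$. It is \emph{even} if there is a grading $\gamma$ that commutes with $\A$ and anticommutes with $D$. A \emph{real structure} is an anti-unitary $J$ with
\[
J^2=\eps,\qquad JD=\eps' DJ,\qquad J\gamma=\eps''\gamma J\ \text{ (if even)},
\]
such that each $b^0=Jb^*J^{-1}$ commutes with $a$ and $[D,a]$ for all $a,b\in\A$. The signs encode the KO-dimension \cite{CM08}. The \emph{inner fluctuations} of $D$ are the operators
\[
D_A=D+A+\eps'JAJ^{-1},\qquad A=A^*=\sum_j a_j[D,b_j]\quad(a_j,b_j\in\A),
\]
and the \emph{spectral action} is $\tr f(D_A/\Lambda)$. As in \cite{BvS}, the cut-off function is a Laplace transform. Precisely, we take
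\begin{equation}
\label{eq:f}
f(w)=\int_0^\infty e^{-tw^2}\,d\mu(t),\qquad \int_0^\infty (t^{-2}+t)\,d|\mu|(t)<\infty,
\end{equation}
for a signed measure $\mu$ on $(0,\infty)$, and put $f_k=\int_0^\infty f(w)w^{k-1}dw$. By Fubini's theorem,
\begin{equation}
\label{eq:moments}
2f_4=\int t^{-2}d\mu,\qquad 2f_2=\int t^{-1}d\mu,\qquad f(0)=\int d\mu .
\end{equation}

\subsection{Twisted Dirac operators and their heat trace}
Let $M$ be a compact Riemannian spin manifold without boundary. We write $S$ for the spinor bundle, $\Dslash$ for the Dirac operator and $J_M$ for charge conjugation. These give the canonical real spectral triple over $C^\infty(M)$, of KO-dimension $\dim M$, with a grading $\gamma_M$ if the dimension is even \cite{GVF}. Clifford multiplication by a local orthonormal frame is denoted by $c_\mu$. Thus $c_\mu^*=-c_\mu$, $c_\mu^2=-1$ and $J_Mc_\mu=\eps'c_\mu J_M$.

A hermitian vector bundle $E$ with a hermitian connection $\nabla$ has a twisted Dirac operator
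\begin{equation}
\label{eq:twisted}
D_E(v\otimes\psi)=\sum_\mu \nabla_\mu v\otimes c_\mu\psi+v\otimes\Dslash\psi
\end{equation}
on $E\otimes S$. Being symmetric and elliptic of order one, it is essentially self-adjoint, with compact resolvent and summability $\dim M$. We let $F$ be $i$ times the curvature of $\nabla$, so that $|F|^2=\tr_E F_{\mu\nu}F^{\mu\nu}\geq0$.

Now let $\dim M=4$. We write $\Rm$ for the Riemann tensor, $C$ for the Weyl tensor, $\Ric_0$ for the traceless Ricci tensor and $s$ for the scalar curvature, which is positive on spheres. Squared norms are full contractions, for instance $|C|^2=C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$. We need two textbook facts \cite[1.114 and 6.31]{Besse}. The components $s$, $\Ric_0$, $C$ of $\Rm$ lie in irreducible real $O(4)$-modules of dimensions $1$, $9$, $10$; and the Gauss--Bonnet formula reads
\begin{equation}
\label{eq:GB}
32\pi^2\chi(M)=\int_M\Big(|C|^2-2|\Ric_0|^2+\tfrac16s^2\Big).
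\end{equation}
Our input from the heat equation is the following.

\begin{thm}[Locality, \cite{ABP,BGV}]
\label{thm:local}
Give the components of $\nabla^j\Rm$ and $\nabla^jF$ in an orthonormal frame the weight $j+2$. There are universal polynomials $p_0,p_2,p_4$ in these components, noncommutative in those of $\nabla^jF$ and homogeneous of weights $0,2,4$, such that for all $(M,E,\nabla)$ with $\dim M=4$,
\[
\tr e^{-tD_E^2}=a_0t^{-2}+a_2t^{-1}+a_4+O(t)\quad(t\downarrow0),\qquad a_k=\int_M\tr_E p_k .
\]
At each point, $\tr_Ep_k$ has the same value in all orthonormal frames, of either orientation.
\end{thm}

This is the usual existence theorem for the heat expansion \cite[Theorems 2.26 and 2.30]{BGV}, written in normal coordinates and radially parallel frames. There the Taylor coefficients of $D_E^2$ are universal polynomials in the curvatures and their derivatives \cite[Appendix II]{ABP}, and the weights follow by scaling. The orientation does not enter because the complex Clifford algebra in dimension four has a single irreducible module, so that every orthonormal frame can be represented by the same four matrices.

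\section{The spectral triple of an algebra bundle}
\label{sect:bundles}
In this section $M$ may have any dimension. Let $B\to M$ be a locally trivial bundle of finite-dimensional unital $*$-algebras, with a smooth family $\tau$ of faithful tracial states on the fibers. We give $B$ the hermitian metric $\langle a,b\rangle=\tau(a^*b)$.

\begin{dfn}
A connection $\nabla$ on $B$ is a \emph{$*$-algebra connection} if $\nabla(ab)=(\nabla a)b+a\nabla b$ and $\nabla(a^*)=(\nabla a)^*$ for all sections $a,b$.
\end{dfn}

Fix a hermitian $*$-algebra connection $\nabla^B$, and let $D_B$ be the operator \eqref{eq:twisted}. The algebra $\A=\Gamma(M,B)$ acts faithfully on $\H=L^2(M,B\otimes S)$ by left multiplication. Put $J(v\otimes\psi)=v^*\otimes J_M\psi$. For a one-form $\alpha$ with values in $B$, acting on the left, or in $\mathrm{End}\,B$, we write $c(\alpha)=\sum_\mu\alpha_\mu\otimes c_\mu$. The map $c$ is injective since the $c_\mu$ are linearly independent.

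\begin{thm}
\label{thm:triple}
$(\A,\H,D_B,J)$ is a real spectral triple with summability and KO-dimension $\dim M$. If $\dim M$ is even, it is graded by $1\otimes\gamma_M$.
\end{thm}
\begin{proof}
By the Leibniz rule $[D_B,a]=c(\nabla^Ba)$, which is bounded. The operator $J$ is anti-unitary because $\tau$ is a trace. As $\nabla^B$ commutes with the involution, \eqref{eq:twisted} gives $JD_B=\eps'D_BJ$. The relations for $J^2$ and for the grading are inherited from $S$. Finally, $b^0$ is right multiplication by $b$, which commutes with left multiplications and with the $c_\mu$, hence with $a$ and $c(\nabla^Ba)$.
\end{proof}

\section{Yang--Mills theory from the spectral triple}
\label{sect:ym}
From here on $\dim M=4$ and the fiber of $B$ is $M_N(\C)$. Recall that the $*$-automorphisms of $M_N(\C)$ form the group $PSU(N)$, whose Lie algebra $\ad\mathfrak{su}(N)$ consists of the $*$-derivations.

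\subsection{The principal bundle and its connections}
Let $P_x$ be the set of $*$-isomorphisms $M_N(\C)\to B_x$. The local trivializations of $B$ make $P=\bigsqcup_xP_x$ a principal $PSU(N)$-bundle, and $(p,m)\mapsto p(m)$ identifies $P\times_{PSU(N)}M_N(\C)$ with $B$.

\begin{prp}
\label{prp:P}
The bundle $P$ is determined by the algebra $\A$. Connections on $P$ correspond bijectively to $*$-algebra connections on $B$, and these are all hermitian. Every principal $PSU(N)$-bundle with connection over $M$ arises in this way from a spectral triple as in Theorem \ref{thm:triple}.
\end{prp}
\begin{proof}
A surjective $*$-homomorphism $\A\to M_N(\C)$ sends the center $C^\infty(M)$ to scalars, so on the center it is evaluation at a point $x$. By a partition of unity, a section that vanishes at $x$ is a finite sum $\sum h_jb_j$ with $h_j\in C^\infty(M)$, $h_j(x)=0$ and $b_j\in\A$. So the homomorphism has the form $a\mapsto p^{-1}(a(x))$ with $p\in P_x$. Thus $P$ is the space of these homomorphisms.

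In a local trivialization, a connection $d+\omega$ on $B$ is a $*$-algebra connection if and only if $\omega$ takes values in the $*$-derivations $\ad\mathfrak{su}(N)$, and these are skew-hermitian. A change of trivialization $g$ replaces $\omega$ by $g^{-1}\omega g+g^{-1}dg$. Such a family of local forms is exactly a connection on $P$. Lastly, any principal $PSU(N)$-bundle $Q$ is isomorphic to the bundle $P$ of $B=Q\times_{PSU(N)}M_N(\C)$, by $q\mapsto(m\mapsto[q,m])$.
\end{proof}

\begin{prp}
\label{prp:fluct}
The inner fluctuations $D_A$ of $D_B$ are exactly the Dirac operators \eqref{eq:twisted} of the connections $\nabla^B+\bA^{pert}$ with $\bA^{pert}\in\Omega^1(M,\ad P)$. They thus correspond bijectively to the connections on $P$. For unitary $u\in\A$, conjugation by $uJuJ^{-1}$ acts on them as the gauge transformation $\Ad u$.
\end{prp}
\begin{proof}
We have $\sum a_j[D_B,b_j]=c(\alpha)$ with $\alpha=\sum a_j\nabla^Bb_j$. Every $\alpha\in\Omega^1(M,B)$ occurs, since by a partition of unity it is a finite sum $\sum a_j\,dh_j$ with $h_j\in C^\infty(M)\subset\A$. The operator $A=c(\alpha)$ is self-adjoint if and only if $\alpha^*=-\alpha$. In that case
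\[
\eps'JAJ^{-1}(v\otimes\psi)=\sum_\mu v\alpha_\mu^*\otimes c_\mu\psi=-\sum_\mu v\alpha_\mu\otimes c_\mu\psi ,
\]
so that $D_A=D_B+c(\ad\alpha)$. Here $\bA^{pert}=\ad\alpha$ runs through $\Omega^1(M,\ad P)$, and it is determined by $D_A$ because $c$ is injective. The last claim follows from $uJuJ^{-1}=\Ad u\otimes1$.
\end{proof}

\begin{rmk}
Not every gauge transformation of $P$ need be of the form $\Ad u$, although this is so if $M$ is simply connected; see \cite{BD14}, which corrects \cite{BvS} on this point. The distinction plays no role below.
\end{rmk}

\subsection{The form of the heat coefficients}
By Proposition \ref{prp:fluct} it remains to expand the heat trace of a twisted Dirac operator. We do this for an arbitrary twisting bundle $E$, which leaves us free to test the answer on line bundles.

\begin{lem}
\label{lem:form}
There are constants $\kappa_1,\dots,\kappa_6$ such that for all $(M,E,\nabla)$, with $r$ the rank of $E$,
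\begin{gather*}
a_0=r\kappa_1\Vol(M),\qquad a_2=r\kappa_2\int_Ms,\\
a_4=r\Big(\kappa_3\int_M|C|^2+\kappa_4\int_Ms^2+\kappa_5\,\chi(M)\Big)+\kappa_6\int_M|F|^2 .
\end{gather*}
\end{lem}
\begin{proof}
Averaging $p_k$ over $O(4)$ does not change $\tr_Ep_k$, so we may assume that its coefficients are invariant tensors. Terms without $F$ acquire the factor $\tr_E1=r$. Counting weights, $p_0$ is a constant, $p_2$ is linear in $(\Rm,F)$, and $p_4$ is a quadratic expression in $(\Rm,F)$ plus a linear one in $(\nabla\nabla\Rm,\nabla\nabla F)$. An invariant tensor defines a parallel tensor field, so the trace of this linear part is a divergence and integrates to zero.

What is left involves only $s,\Ric_0,C$ and the two-form $F$. They belong to irreducible $O(4)$-modules of the distinct dimensions $1,9,10,6$. By Schur's lemma the only invariant linear form is a multiple of $s$, there are no invariant pairings between different modules, and each module has one invariant symmetric bilinear form up to scale. Since $\tr_E(F_{\mu\nu}F_{\rho\sigma})$ is symmetric in the two index pairs, the quadratic terms are therefore multiples of $rs^2$, $r|\Ric_0|^2$, $r|C|^2$ and $|F|^2$. Now eliminate $\int|\Ric_0|^2$ by \eqref{eq:GB}.
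\end{proof}

\subsection{Two products of spheres}
Let $L_q$ be the homogeneous line bundle of degree $q\geq0$ over $S^2$, with its invariant connection: the monopole of charge $q$. On the sphere of Gauss curvature $K$ it has $|F_{12}|=qK/2$. The following spectra are known \cite{Hit74,Dol03}, and we recall how they follow from the Peter--Weyl theorem.

\begin{lem}
\label{lem:spectra}
\begin{enumerate}
\item On the unit sphere $S^3$, the eigenvalues of $\Dslash$ are the $\lambda\in\Z+\frac12$, with multiplicity $\lambda^2-\frac14$.
\item On the unit sphere $S^2$, the eigenvalues of $D_{L_q}^2$ are $0$, with multiplicity $q$, and $k(k+q)$ for $k=1,2,\dots$, with multiplicity $2(2k+q)$.
\end{enumerate}
\end{lem}
\begin{proof}
On $S^3=SU(2)$ take a left-invariant orthonormal frame with $[e_1,e_2]=2e_3$ and cyclically. The operators $T_a=\frac i2e_a$ satisfy $[T_1,T_2]=iT_3$, and under them $L^2(S^3)$ is the sum of $2j+1$ copies of the spin $j$ module $V_j$, for $j=0,\frac12,1,\dots$. Let $c_a=i\sigma_a$, with $\sigma_a$ the Pauli matrices.

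(1) Since $\nabla_{e_a}e_b=\frac12[e_a,e_b]$, the spin connection is $\nabla_1=e_1+\frac12c_2c_3$ and cyclically. Hence $\Dslash=2\sum\sigma_aT_a+\frac32$. On the two summands of $V_j\otimes\C^2=V_{j+1/2}\oplus V_{j-1/2}$, the operator $\sum\sigma_aT_a$ equals $j$ and $-j-1$. This gives $\lambda=2j+\frac32$ with multiplicity $(2j+1)(2j+2)$, and $\lambda=-2j-\frac12$ with multiplicity $2j(2j+1)$. Both multiplicities equal $\lambda^2-\frac14$.

(2) The Hopf map is a Riemannian submersion onto the sphere of radius $\frac12$. It identifies sections of the line bundle of degree $n$ with functions of weight $T_3=n/2$, and covariant derivatives with $e_1,e_2$. The half-spinor bundles have degrees $\mp1$. So a twisted spinor is a pair of functions of weights $m=(q-1)/2$ and $m+1$, and after rescaling to radius one,
\[
D_{L_q}=\sigma_1T_1+\sigma_2T_2=\begin{pmatrix}0&T_-\\T_+&0\end{pmatrix},\qquad T_\pm=T_1\pm iT_2 .
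\]
In spin $j=m+k$, its square is $j(j+1)-m(m+1)=k(k+q)$ on both components. The module $V_j$ occurs $2k+q$ times. It contains both weights if $k\geq1$, only the weight $m$ if $k=0$, and neither if $k<0$.
\end{proof}

\begin{prp}
\label{prp:constants}
The constants of Lemma \ref{lem:form} are
\[
\kappa_1=\frac1{4\pi^2},\quad\kappa_2=-\frac1{48\pi^2},\quad\kappa_3=-\frac1{320\pi^2},\quad\kappa_4=0,\quad\kappa_5=\frac{11}{180},\quad\kappa_6=\frac1{24\pi^2}.
\]
\end{prp}
\begin{proof}
The Dirac operator of a Riemannian product is a sum of two anticommuting operators, one for each factor. Its heat trace is therefore the product of those of the factors, with an extra factor $2$ from the rank of $S$ when both have odd dimension.

\smallskip
\emph{The product $S^3\times S^1$.} Take unit radii, periodic spinors on the circle and the trivial line bundle. By Poisson summation we may replace sums by integrals, with an error that is exponentially small as $t\downarrow0$:
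\[
\tr e^{-t\Dslash^2}=2\sum_{\lambda\in\Z+\frac12}\big(\lambda^2-\tfrac14\big)e^{-t\lambda^2}\sum_{n\in\Z}e^{-tn^2}=\frac{\pi}{t^2}-\frac{\pi}{2t}+O(t).
\]
So $a_4=0$. This manifold is conformally flat and has $\chi=0$, $F=0$ and $s=6$. Hence $\kappa_4=0$.

\smallskip
\emph{The product $S^2\times S^2$.} Put $h(x)=(2x+q)e^{-tx(x+q)}$. By Lemma \ref{lem:spectra} and the Euler--Maclaurin formula, the heat trace of the unit sphere twisted by $L_q$ is
\[
\theta_q(t)=h(0)+2\sum_{k\geq1}h(k)=2\int_0^\infty h-\frac{h'(0)}6+\frac{h'''(0)}{360}+O\Big(\int_0^\infty|h^{(5)}|\Big).
\]
Here $\int_0^\infty h=1/t$, $h'(0)=2-q^2t$ and $h'''(0)=-12t+O(t^2)$. The remainder is $O(t^{3/2})$, because $h(x)=t^{-1/2}e^{tq^2/4}\varphi\big(\sqrt t\,(x+\frac q2)\big)$ with $\varphi(y)=2ye^{-y^2}$. Thus
\[
\theta_q(t)=\frac2t-\frac13+\Big(\frac{q^2}6-\frac1{30}\Big)t+O(t^{3/2}).
\]
Give the two spheres the curvatures $K$ and $1$, and let $E$ be the pull-back of $L_q$ from the first. The heat trace is
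\begin{equation}
\label{eq:spectralside}
\theta_q(Kt)\,\theta_0(t)=\frac4K\,t^{-2}-\frac{2(K+1)}{3K}\,t^{-1}-\frac{(K+1)^2}{15K}+\frac{11}{45}+\frac{q^2K}3+O(t^{1/2}).
\end{equation}
On the other hand, this geometry has
\[
\Vol=\frac{16\pi^2}K,\quad s=2(K+1),\quad|\Ric_0|^2=(K-1)^2,\quad\chi=4,\quad|F|^2=\frac{q^2K^2}2,
\]
and $|C|^2$ is a constant, which \eqref{eq:GB} shows to be $\frac43(K+1)^2$. By Lemma \ref{lem:form} with $\kappa_4=0$, the heat trace is therefore also
\begin{equation}
\label{eq:geometricside}
\kappa_1\frac{16\pi^2}K\,t^{-2}+\kappa_2\frac{32\pi^2(K+1)}K\,t^{-1}+\kappa_3\frac{64\pi^2(K+1)^2}{3K}+4\kappa_5+8\pi^2\kappa_6\,q^2K+O(t).
\end{equation}
The functions $(K+1)^2/K$, $1$ and $q^2K$ of $(K,q)$ are linearly independent. So \eqref{eq:spectralside} and \eqref{eq:geometricside} agree term by term, which gives the five remaining values.
\end{proof}

\subsection{The spectral action}
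To ease comparison with \cite{BvS} we put $R=-s$, which is the sign of the scalar curvature in the formula given there.

\begin{thm}
\label{thm:main}
Let $M$ be a compact Riemannian spin four-manifold without boundary, $B$ a locally trivial $*$-algebra bundle over $M$ with fiber $M_N(\C)$, and $\nabla^B$ a $*$-algebra connection. Let $D_A$ be any inner fluctuation of the spectral triple of Theorem \ref{thm:triple}, and $F$ the field strength of the corresponding connection $\nabla^B+\bA^{pert}$ on $P$. For $f$ as in \eqref{eq:f} and $\Lambda\to\infty$,
\[
\tr f(D_A/\Lambda)=\frac{f(0)}{24\pi^2}\int_M\tr_BF_{\mu\nu}F^{\mu\nu}+\frac1{4\pi^2}\int_M\mathcal L+\frac{11N^2}{180}f(0)\,\chi(M)+O(\Lambda^{-2}),
\]
where
\[
\mathcal L=2N^2\Lambda^4f_4+\frac{N^2}6\Lambda^2f_2R-\frac{N^2f(0)}{80}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prp:fluct}, $D_A$ is the Dirac operator twisted by $E=B$ with the hermitian connection $\nabla^B+\bA^{pert}$. We have
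\[
\big|\tr e^{-tD_A^2}-a_0t^{-2}-a_2t^{-1}-a_4\big|\leq\mathrm{const}\cdot t\qquad\text{for all }t>0 .
\]
For $t\leq1$ this is Theorem \ref{thm:local}, and for $t\geq1$ the left-hand side is bounded. Replace $t$ by $t/\Lambda^2$ and integrate against $\mu$. By \eqref{eq:f} everything converges absolutely, and \eqref{eq:moments} gives
\[
\tr f(D_A/\Lambda)=2f_4\Lambda^4a_0+2f_2\Lambda^2a_2+f(0)a_4+O(\Lambda^{-2}).
\]
Now insert Lemma \ref{lem:form}, with $r=N^2$, and the values of Proposition \ref{prp:constants}.
\end{proof}

\begin{rmk}
This is Theorem 4.4 in the arXiv version of \cite{BvS}, together with the topological term that is omitted there. The factor in front of $\int\mathcal L$ is printed there as $1/(4\pi)^2$. It should read $1/(4\pi^2)$, as one already sees from the leading term $a_0=4N^2\Vol(M)/(4\pi)^2$.
\end{rmk}

\section{Conclusions and outlook}
We have recovered the Einstein--Yang--Mills action on an arbitrary $PSU(N)$-bundle from the locality of the heat expansion, Schur's lemma and two spectra. The gravitational and gauge couplings all appear side by side in the single expansion \eqref{eq:spectralside}. There are independent checks on the values. The two leading terms for $S^3\times S^1$, which we did not use, agree with $\kappa_1$ and $\kappa_2$. For $S^4$ we obtain $a_4=2\kappa_5=\frac{11}{90}$, the value computed from its spectrum in \cite[Section 2.1]{CC10}.

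Proposition \ref{prp:constants} holds for every twisting bundle, so it also gives the pure gauge and gravitational terms for other structure groups and representations, such as those of \cite{BD14}. A Higgs field adds further invariants to Lemma \ref{lem:form}, and we have not treated these. It would be interesting to know how few examples suffice for the full Standard Model.

\end{document}
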